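# Universal Collisional Loss of Confined Dipolar Molecules at Weak and Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the universal law for the loss of dipolar molecules in a quasi-two-dimensional trap at both ends of the coupling range, where only numerical curves, fits, and zero-temperature exponents were available. For weakly dipolar bosons, we obtain the leading dependence on the dipole orientation and show that it is independent of the short-range physics. For strong dipoles in thermal equilibrium at the conditions of the Er₂ experiment, the loss is set by thermal activation rather than tunneling. We find its exponent and prefactor in closed form, together with the exact barrier height at every tilt angle.

---

Collisional loss limits most experiments with ultracold dipolar particles. In a quasi-two-dimensional (Q2D) trap, dipoles perpendicular to the plane repel each other and the loss is reduced. This protection has been observed with KRb molecules [1], with magnetic Er₂ molecules [2], and with Dy atoms [3], and it is used to cool molecular Fermi gases [4].

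Frisch *et al.* [2] measured the ratio $\beta_\perp/\beta_\|$ of the Er₂ loss coefficients for in-plane and out-of-plane dipoles. Its agreement with numerical calculations suggested that the ratio does not depend on the short-range physics. For bosons they proposed the scaling

$$\beta_\perp/\beta_\|\sim (a_{\rm dB}/a_{\rm ho})^4\,(a_d/a_{\rm ho})\,\exp[2(a_d/a_{\rm ho})^{2/5}].$$

Here $a_d=m\mu_0\mu^2/4\pi\hbar^2$, $a_{\rm ho}=\sqrt{\hbar/m\omega}$, and $a_{\rm dB}$ are the dipolar, oscillator, and thermal lengths for molecules of mass $m$ and moment $\mu$.

The power $2/5$ goes back to Büchler *et al.* [5], who located the barrier for perpendicular dipoles and computed the zero-temperature tunneling exponent. The coefficient 2 comes from a fit, and such fits vary with the collision energy [6,7]. Analytic Q2D loss rates with prefactors are known at zero dipole moment [8], while tilted dipoles have been treated numerically [9].

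Here, we determine the asymptotic loss laws for $a_d\ll a_{\rm ho}$ and $a_d\gg a_{\rm ho}$ with no fitted quantity. The first law establishes the independence from short-range physics at leading order. The second replaces the scaling above for a gas in thermal equilibrium. We use matched asymptotic expansions and standard semiclassical rate theory, whose conditions of validity we check in the Supplemental Material.

We consider a nondegenerate gas with all axial levels thermally populated, and define $\beta$ by $\dot n=-\beta n^2$. Lengths are in units of $\sqrt2\,a_{\rm ho}$, energies in $\hbar\omega$, and $\beta$ in $2\hbar/m$. Outside the short-range core, the relative motion is governed by $-\frac12\nabla^2+V$, with

$$V=\frac{z^2}{2}+V_{\rm dd},\qquad V_{\rm dd}=D\,\frac{1-3(\hat n\cdot\hat r)^2}{r^3}.\tag{1}$$

The dipoles point along $\hat n=(\sin\theta,0,\cos\theta)$. The two parameters are

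$$D=\frac{a_d}{2^{3/2}a_{\rm ho}},\qquad \tau=\frac{k_BT}{\hbar\omega}.$$

The Er₂ experiment has $\tau=0.267$.

We begin with weakly dipolar bosons. The short-range physics may be arbitrary, provided that it is lossy, rotates rigidly with the field, and gives a finite complex scattering length $a$. To first order in $a_d$, $|a|$, and the core size, all divided by $a_{\rm ho}$, we find

$$\beta(\theta)=\bar\beta\,[1-F(\tau)\,D\,P_2(\cos\theta)],\qquad \frac{\beta_\perp}{\beta_\|}=1+\frac32F(\tau)\,D.\tag{2}$$

All short-range information is contained in the orientation-independent factor $\bar\beta$. The function $F$ is positive and is given by Eq. (S2). It behaves as $(8/3\sqrt\pi)\ln(1/\tau)$ at small $\tau$ and as $(2\sqrt{2\pi}/45)\,\tau^{-3/2}$ at large $\tau$. Equation (2) also holds when $a_d$ exceeds the van der Waals length.

We now turn to $D\to\infty$ at fixed $\tau$. As in Ref. [2], a pair that reaches the core is lost. The core is assumed small compared with the barrier radius, which scales as $D^{1/5}$. A barrier exists for $\theta<\theta_c=\arcsin(1/\sqrt3)$. Its height is exactly $V_b=v(\theta)D^{2/5}$, where

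$$v=\frac56\left[\frac{3(1-2u^2)^4}{(1+u^2)(1+4u^4)^{3/2}}\right]^{2/5},\qquad \tan\theta=\frac{4u^2-1}{u(3-2u^2)},\tag{3}$$

and $1/2\le u<1/\sqrt2$. The height has a cusp at $\theta=0$, where $v\simeq6^{-3/5}(1-12|\theta|/5)$, so that a misalignment of one degree lowers it by 4%. It vanishes as $(\theta_c-\theta)^{8/5}$.

Our central result concerns perpendicular dipoles. For every $\tau>0.258$, and for both bosons and fermions,

$$\boxed{\ \beta_\|\simeq4\sqrt{\frac{2\pi\tau}{5}}\;\Phi\;(6D)^{1/5}\exp\left(-\frac{D^{2/5}}{6^{3/5}\,\tau}\right)}\tag{4}$$

with

$$\Phi=\frac{\omega_b/2\tau}{\sin(\omega_b/2\tau)}\,\frac{\sinh(1/2\tau)}{\sinh(\omega_1/2\tau)},\qquad \omega_b^2=\frac{\sqrt{17}-1}{2},\quad \omega_1^2=\frac{\sqrt{17}+1}{2}.$$

In Eqs. (4)–(7), the sign $\simeq$ means that the ratio of the two sides tends to one.

The form of $\Phi$ is that of Wigner and Affleck [10]. Two further facts make Eq. (4) the actual loss rate rather than a transition-state estimate. No tunneling path competes with activation for $\tau>0.258$, and the pairs that cross the barrier fall into the core without returning. The exponent grows with the trap frequency as $\omega^{6/5}$, whereas the tunneling exponent of Ref. [5] grows as $\omega^{1/5}$.

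For a fixed tilt $0<\theta<\theta_c$, and above a finite temperature $\tau_*(\theta)$, the rate of passage over the barrier is

$$\beta(\theta)\simeq\frac{\Phi}{\sinh(\omega_2/2\tau)}\,e^{-v(\theta)D^{2/5}/\tau}.\tag{5}$$

The three frequencies are given in Eq. (S4). Equation (5) equals the loss rate in an interval of small tilts. For the remaining tilts we show only that it is an upper bound.

For $\theta>\theta_c$ there is no barrier, and the loss is due to classical capture:

$$\beta(\theta)\simeq\sqrt2\,\Gamma(7/6)\,s(\theta)\,D^{1/3}\tau^{1/6}.\tag{6}$$

The pure number $s(\theta)$ is bounded on both sides in Eq. (S9). For in-plane dipoles, $1.57<s<1.87$. Dividing Eq. (6) by Eq. (4) gives

$$\frac{\beta_\perp}{\beta_\|}\simeq\frac{\sqrt5\,\Gamma(7/6)\,s}{4\sqrt\pi\,12^{1/5}\,\tau^{1/3}\,\Phi}\left(\frac{a_d}{a_{\rm ho}}\right)^{2/15}\exp\left[\frac{1}{12^{3/5}\tau}\left(\frac{a_d}{a_{\rm ho}}\right)^{2/5}\right].\tag{7}$$

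At $\tau=0.267$, the prefactor lies between 0.42 and 0.50, and the coefficient in the exponent is 0.84 rather than 2. Both depend on temperature.

Table I evaluates these formulas for Er₂. The rates lie within about 25% of the coupled-channel values of Ref. [2]. This comparison is only indicative. The experiment has $D<1$, and Eq. (4) misses the slow rise of $\beta_\|$ with $\mu$. Moreover, the calculations of Refs. [2,7] start all pairs in the axial ground level, and that average need not agree with the equilibrium one at large $D$.

**Table I.** Er₂ at $T=400$ nK and $\omega/2\pi=31.2$ kHz. Rates are in $10^{-6}\,{\rm cm^2/s}$. Parentheses give the coupled-channel values of Ref. [2], and ranges reflect the bounds on $s$.

| $\mu/\mu_B$ | $D$ | $\beta_\Vert$, Eq. (4) | $\beta_\perp$, Eq. (6) | Ratio, Eq. (7) | Measured ratio [2] |
|---|---|---|---|---|---|
| 8.7 | 0.37 | 4.5 (4.79) | 4.5–5.4 (6.00) | 1.0–1.2 (1.25) | 1.18 |
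| 10.9 | 0.58 | 4.2 (5.07) | 5.2–6.2 (6.81) | 1.3–1.5 (1.34) | 1.30 |
| 11.7 | 0.67 | 4.0 (5.13) | 5.5–6.5 (7.12) | 1.4–1.6 (1.39) | 1.31 |

In summary, the universal loss curve of confined dipolar bosons is now fixed analytically at both ends. At the reduced temperature of the Er₂ experiment, the strong-dipole end follows an Arrhenius law, which can be tested through its temperature dependence and its cusp at zero tilt. The laws apply equally to electric dipoles. The crossover at $D\sim1$ and the prefactor in the tunneling regime $\tau<\tau_*$ remain open analytically.

# Supplemental Material

### Weak Dipoles

We extend the matching procedure of Ref. [11] to the dipolar interaction. We let $a_{\rm ho}\to\infty$ at fixed $\tau$, leaving the free-space collision unchanged.

For $r\ll1$, the even part of the wave function is $A\,u_0(\vec r)$, where $u_0$ is the exact zero-energy solution in free space. Its tail is

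$$u_0=1-\frac ar+\frac{2D}{3}\frac{P_2(\hat n\cdot\hat r)}{r}+O(r^{-2}).\tag{S1}$$

The third term follows from $V_{\rm dd}=-2DP_2/r^3$ and $-\frac12\nabla^2(P_2/r)=3P_2/r^3$. Turning the field only rotates $u_0$. The absorbed flux is therefore $|A|^2$ times a constant independent of $\theta$.

Let $\psi_0$ be an eigenstate of $H_0=-\frac12\nabla^2+z^2/2$, and let $G$ be the outgoing Green's function, with $G(\vec r,0)=1/2\pi r+G_{\rm reg}+\dots$. For $r\gg D,|a|$, the solution to first order is

$$\psi=\psi_0-2\pi a\,\psi_0(0)\,G(\vec r,0)-GV_{\rm dd}\psi_0 .$$

Its $1/r$ terms reproduce those of Eq. (S1). Matching the constant terms gives

$$A=\psi_0(0)\,(1-2\pi aG_{\rm reg})-\int d^3r\;G(0,\vec r)\,V_{\rm dd}\,\psi_0 ,$$

where the angular integral is taken first. The omitted terms are of second order, up to logarithms. The term containing $a$ does not depend on $\theta$ and goes into $\bar\beta$.

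In the thermal average of $|A|^2$, the last term produces the first-order change of $\langle0|e^{-(H_0+V_{\rm dd})/\tau}|0\rangle$. Relative to the unperturbed value, this change is $-\int_0^{1/\tau}d\eta\,\langle V_{\rm dd}\rangle_\eta$. The average is taken with the normalized Gaussian weight proportional to $\langle0|e^{-(1/\tau-\eta)H_0}|\vec r\rangle\langle\vec r|e^{-\eta H_0}|0\rangle$. Its variances per in-plane and axial coordinate are

$$w_\rho=\eta(1-\eta\tau),\qquad w_z=[\coth\eta+\coth(1/\tau-\eta)]^{-1}<w_\rho .$$

Axial symmetry of the weight gives the factor $P_2(\cos\theta)$. With $c=z/r$ and $\kappa=w_\rho/w_z-1$, the radial integral equals $-\frac12\ln(1+\kappa c^2)$ plus a constant that drops out in the angular integral. This yields Eq. (2) with

$$F(\tau)=\int_0^{1/\tau}\frac{f(\kappa)\,d\eta}{w_\rho\sqrt{2\pi w_z}},\tag{S2}$$

$$f(\kappa)=\int_0^1(3c^2-1)\ln(1+\kappa c^2)\,dc=\frac43+\frac2\kappa-\frac{2(1+\kappa)}{\kappa^{3/2}}\arctan\sqrt\kappa .$$

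Integration by parts gives $f=2\kappa\int_0^1c^2(1-c^2)(1+\kappa c^2)^{-1}dc>0$. For large $\tau$ one has $\kappa\simeq w_\rho/3\tau$ and $f\simeq4\kappa/15$. For small $\tau$ one has $f\to4/3$ and $w_z\to1/2$. These give the two limits quoted in the main text.

### Barrier Geometry

We rescale lengths by $D^{1/5}$ and energies by $D^{2/5}$. This sets $D=1$ in Eq. (1), leaves all frequencies unchanged, and makes $D^{-2/5}$ the effective Planck constant.

Let $\rho$ be the in-plane distance, $\varphi$ the azimuth, and $\gamma$ the elevation above the plane. By inversion symmetry we may take $\gamma\ge0$. At $\varphi=0$,

$$V=\tfrac12r^2\sin^2\gamma+B/r^3,\qquad B=1-3\sin^2\chi,\qquad \chi=\gamma+\theta .$$

For $B>0$, the minimum along a ray lies at $r^5=3B/\sin^2\gamma$ and equals

$$V_{\min}(\gamma)=\tfrac56\,(3B\sin^3\gamma)^{2/5}.\tag{S3}$$

The logarithmic derivative of $B\sin^3\gamma$ is $3\cot\gamma-6\tan\chi/(1-2\tan^2\chi)$, which decreases with $\gamma$. Hence there is a single maximum, at $\gamma=\gamma_b$. With $u=\tan\chi$, it satisfies $\tan\gamma_b=(1-2u^2)/2u$. Then

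$$\sin\gamma_b=\frac{1-2u^2}{\sqrt{1+4u^4}},\qquad B=\frac{1-2u^2}{1+u^2},\qquad\theta=\chi-\gamma_b,$$

and Eq. (3) follows.

At any other azimuth, $\sin\chi$ is replaced by $R\sin(\gamma+\theta')$, with $R\le1$ and $|\theta'|\le\theta$. This can only increase $B$ and its logarithmic derivative. Two consequences follow.

First, $V\ge v$ on the whole double cone $|\gamma|=\gamma_b$. The curve of ray minima runs from infinity to the origin with $V\le v$. The barrier height is therefore exactly $v$.

Second, $V_{\rm dd}=B\sin^3\gamma/z^3$ increases with $\gamma$ at fixed $z$ for $\gamma<\gamma_b$. Thus $\partial_\rho V<0$ and $\ddot\rho>0$ outside the barrier. No orbit is trapped there, and the outer separatrix of the saddle extends to infinity.

To find the frequencies, we note that $V_{yy}=3(5\sin^2\chi-1)/r^5\equiv\omega_2^2$ at the saddle. Homogeneity gives $(\vec r\cdot\nabla)\nabla V_{\rm dd}=-4\nabla V_{\rm dd}=4z\hat z$. Together with $\nabla^2V_{\rm dd}=0$, and with $M=4+\omega_2^2$, this fixes

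$$V_{xx}=-M\sin^2\gamma_b,\qquad V_{xz}=M\sin\gamma_b\cos\gamma_b,\qquad V_{zz}=5-M\cos^2\gamma_b .$$

The eigenvalues $-\omega_b^2$, $\omega_1^2$, and $\omega_2^2$ of the Hessian thus obey

$$\omega_2^2=\frac{(4u^2-1)(1-2u^2)}{1+4u^4},\qquad \omega_1^2-\omega_b^2=1-\omega_2^2,\qquad \omega_1^2\omega_b^2=5M\sin^2\gamma_b.\tag{S4}$$

At $\theta=0$ the saddles form two rings, with $\sin^2\gamma_b=1/5$, $r_b^5=6$, $\rho_b=2r_b/\sqrt5$, and $v=r_b^{-3}$, in agreement with Ref. [5].

### Passage over the Barrier

We use three standard results of semiclassical theory.

1. Near a saddle, a transverse level of energy $\varepsilon$ transmits, at leading order, with probability $[1+e^{-2\pi(E-V_b-\varepsilon)/\omega_b}]^{-1}$ [12].
2. At scaled energy $e<v$, the transmission averaged over resonances is at most $e^{-2\mathcal A(e)D^{2/5}}$, up to subexponential factors. Here $\mathcal A(e)$ is the least value of $\int\sqrt{2(V-e)}\,d\ell$ across the forbidden region [13].
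3. Away from the saddle, the transmitted flux follows classical trajectories.

In the units of the main text,

$$\beta=\frac1{2\pi Z}\int N(E)\,e^{-E/\tau}dE,\qquad Z=\frac{\tau}{4\pi\sinh(1/2\tau)},$$

where $N$ is the transmission summed over channels and $Z$ is the relative partition function per area. Exchange maps the saddles at $\pm\vec r_b$ onto each other. Half of the channels therefore have each parity, which cancels the factor 2 for identical particles of either statistics.

For $\tau>\omega_b/2\pi$,

$$\int\frac{e^{-E/\tau}\,dE}{1+e^{-2\pi E/\omega_b}}=\frac{\omega_b/2}{\sin(\omega_b/2\tau)}.$$

Each transverse mode contributes a factor $1/[2\sinh(\omega_i/2\tau)]$. Adding the two saddles gives Eq. (5).

At $\theta=0$, the mode $\omega_2$ becomes a free rotation on a ring of radius $\rho_bD^{1/5}$. Its factor is replaced by

$$\sum_{m_\ell} \exp\left(-\frac{m_\ell^2}{2\rho_b^2D^{2/5}\tau}\right)\simeq\sqrt{2\pi\tau}\,\rho_bD^{1/5},$$

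which gives Eq. (4).

### Tunneling Contribution

Energies $e<v$ contribute at most $\exp\{-D^{2/5}[e/\tau+2\mathcal A(e)]\}$. They are negligible if

$$\tau>\tau_*\equiv\sup_{0\le e<v}\frac{v-e}{2\mathcal A(e)}.$$

This supremum is finite, because $\mathcal A$ is positive and decreasing, and $\mathcal A\simeq\pi(v-e)/\omega_b$ near the top. We now bound it at $\theta=0$.

Let $W(\rho)=\min_zV$ and $S=\sin^2\gamma$. Since

$$\frac{\partial V}{\partial(z^2)}=\frac12\left[1-\frac{9-15S}{r^5}\right],$$

the minimum lies at $z=0$ for $\rho^5\ge9$, where $W=\rho^{-3}$ is convex. Otherwise it lies at $\xi\equiv r^5=9-15S$. On this branch,

$$\rho^2=\frac{\xi^{2/5}(6+\xi)}{15},\qquad W=\xi^{-3/5}\left[1-\frac{(9-\xi)(6-\xi)}{30}\right],$$

$$\frac{dW}{d\rho}=\frac{\rho\,(6-\xi)}{\xi},\qquad -\frac{d^2W}{d\rho^2}=1+\frac{288+18\xi}{\xi(12+7\xi)}.$$

The two branches join with a continuous slope. The curvature $-W''$ decreases with $\rho$ on the inner branch and equals $20/9$ at the maximum $\xi=6$.

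For $\rho>\rho_b$ it follows that $W\ge v-\frac12\Omega_+^2(\rho-\rho_b)^2$, with $\Omega_+=\sqrt{20}/3=1.4907$.

On the inner side, $W$ vanishes at $\xi=(15-\sqrt{129})/2$, that is, at $\rho_0=0.8141$, while $\rho_b=1.2799$. The quantity $2(v-W)/(\rho_b-\rho)^2$ is a weighted mean of $-W''$ and grows as $\rho$ decreases. The same parabolic bound therefore holds on $[\rho_0,\rho_b]$, with $\Omega_-=\sqrt{2v}/(\rho_b-\rho_0)=1.7735$.

Every path from infinity to the core crosses all intermediate values of $\rho$. Hence

$$2\mathcal A(e)\ge2\int\sqrt{2(W-e)_+}\,d\rho\ge\pi\left(\frac1{\Omega_+}+\frac1{\Omega_-}\right)(v-e)>3.878\,(v-e),$$

and $\tau_*(0)<0.258$.

### Fall to the Center

For any tilt and energy $E$, the Lagrange–Jacobi identity reads

$$\frac{d}{dt}(r\dot r)=3E-\tfrac12\dot{\vec r}^{\,2}-\tfrac52z^2.\tag{S5}$$

Once $\dot r<0$ and $\dot r^2>6E$, the product $r\dot r$ keeps decreasing, $|\dot r|$ grows, and the pair reaches the core. This condition is open.

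In scaled units, the thermal flux concentrates on the separatrix with $E=v$ and no angular momentum about $z$. It is thus enough to show that the inner separatrix at $\theta=0$ meets the condition. Continuity then extends the conclusion to small tilts.

We set $y=r/r_b=e^{-\lambda}$, $P=-\sqrt{r_b/2}\;r\dot r$, and $Q=\sqrt{r_b/2}\;r^2\dot\gamma$, and let a prime denote $d/d\lambda$. Energy conservation gives

$$P^2+Q^2=kS-j,\qquad k=3(y^{-1}-y^4),\qquad j=y^{-1}-y^2.\tag{S6}$$

The equations of motion become

$$\gamma'=\frac QP,\qquad PQ'=k\sin\gamma\cos\gamma,\qquad 2PP'=(S-\zeta)\,k',\tag{S7}$$

where $\zeta=j'/k'=(1+2y^3)/[3(1+4y^5)]$.

We need two properties of $\zeta$ on $0<y\le1$. First, $1/5\le\zeta<2/5$. The lower bound is immediate, and the upper bound is equivalent to $1-10y^3+24y^5>0$, a polynomial whose minimum is $1/2$. Second,

$$\frac{\zeta'}{\zeta}=2-\frac{5-1/\zeta}{1+4y^5}\le2,\qquad\text{so that}\qquad\zeta'<\frac45 .$$

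Now define $H=S-Q^2/k=(P^2+j)/k$. It starts from $1/5$ at the saddle and never decreases during inward motion, since $H'=Q^2k'/k^2$. Because

$$P^2=k\,(H-\tfrac13)+y^2-y^4,$$

the fall is certain once $H>1/3$: $P$ can no longer vanish, and it diverges as $y\to0$. Since $y^2-y^4\le1/4$, it suffices to reach $P>1/2$. We show this in two steps.

*Rise to $S=4/5$.* The unstable direction of the Hessian has $\gamma'=(1+\sqrt{17})/4$. Initially, therefore, $S'>1>\zeta'$ and $S>\zeta$. While $\zeta<S\le4/5$, the quantities $P$, $Q$, and $\gamma$ all increase, and $\sin\gamma\cos\gamma\ge2/5$.

Suppose that $S$ first returns to $\zeta$ at some $\lambda_1$ in this stage. Since $P$ has been increasing, Eq. (S7) gives

$$P^2+Q^2\ge2PQ\ge\frac45\int_0^{\lambda_1}k\,d\lambda .$$

But Eq. (S6) gives

$$P^2+Q^2=k\zeta-j=\int_0^{\lambda_1}k\,\zeta'\,d\lambda<\frac45\int_0^{\lambda_1}k\,d\lambda ,$$

a contradiction. The pair therefore either reaches the core or enters the band $S\ge4/5$ with $P>0$.

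*Swing through the axis.* The band has angular width $2\arctan(1/2)>0.92$. As long as $H\le1/3$, the quantity $Q$ stays positive in the band. There $S-\zeta>2/5$ and $Q^2\le4k/5$. Moreover,

$$\frac{k'^2}{k}=\frac{3(1+4y^5)^2}{y(1-y^5)}\ge3\,(y^{-1}+8y^4)\ge\frac{15}{2}.$$

Consequently,

$$\frac{dP}{d\gamma}=\frac{(S-\zeta)\,k'}{2Q}>\sqrt{\frac38}.$$

Crossing the band would raise $P$ by more than $0.56$. The sufficient condition is thus met before the pair leaves the band, which completes the proof.

### Barrierless Capture

For $\theta>\theta_c$, capture is decided at distances of order $(D/\tau)^{1/3}\gg D^{1/5}$. There the axial motion decouples and the in-plane motion is classical, with potential $D(1-q\cos^2\varphi)/\rho^3$ and $q=3\sin^2\theta>1$. A trajectory that falls to the center of this potential meets the condition following Eq. (S5) well before the axial coupling matters.

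By scaling, the capture width averaged over incoming directions is $s\,(D/E)^{1/3}$. Multiplying by $\sqrt{2E}$ and averaging with the weight $e^{-E/\tau}/\tau$ gives Eq. (6).

To bound $s$, we set $D=E=1$. By Liouville's theorem, $2\sqrt2\,\pi s$ is the area in the $(\varphi,L)$ plane occupied by the captured trajectories, where $L=\rho^2\dot\varphi$. With $H=\cos^2\varphi-\rho L^2/2q$, the equations of motion give

$$\tfrac12(\rho\dot\rho)^2=\frac{qH-1}{\rho}+\rho^2,\qquad d\!\left(\frac H\rho\right)=\cos^2\varphi\;d\!\left(\frac1\rho\right).\tag{S8}$$

For the upper bound, we note that every captured trajectory crosses each circle of radius $\rho$. On that circle, $L^2\le2(q\cos^2\varphi-1+\rho^3)/\rho$.

For the lower bound, we put $p=[(q-1)/2]^{1/3}$ and consider trajectories that cross $\rho_1=2p/3$ inward with $H=H_1>1/q$. Since $H\le\cos^2\varphi$, Eq. (S8) shows that $H$ cannot decrease afterwards, so they fall to the center. Backward in time, $\cos^2\varphi\le1$ gives

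$$\tfrac12(\rho\dot\rho)^2\ge\frac{q(H_1-1)}{\rho_1}+\frac{2p^3}{\rho}+\rho^2\ge\frac{q(H_1-1)}{\rho_1}+3p^2>0 ,$$

so they come from infinity. They fill the region $L^2<2(q\cos^2\varphi-1)/\rho_1$.

Integrating the two regions over $\varphi$ yields

$$\frac{I(1-1/q)}{\sqrt{\rho_1}}\le s\le\min_{0<\rho\le1}\frac{I\big(1-(1-\rho^3)/q\big)}{\sqrt\rho},\tag{S9}$$

$$I(x)=\frac{4\sqrt q}{\pi}\,[\mathsf E(x)-(1-x)\mathsf K(x)],$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of parameter $x$. For $q=3$, the lower bound is $1.579$, and the choice $\rho^3=1/4$ gives the upper bound $1.867$.
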